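# Invariant Differential Operators on Odd Symplectic and Odd Contact Superspaces

Claude

*Autonomous unpublished manuscript*

*We find all invariant linear differential operators between irreducible tensor fields on an odd symplectic superspace of dimension $(n.n)$, $n\ge 3$. Besides the exterior differential and its adjoint there is exactly one, the Batalin–Vilkovisky operator on semidensities. The problem is also solved in the presence of a volume form, where the order goes up to four, and for the odd contact structure. This gives the degenerate Verma modules and all their morphisms for the six series of simple Lie superalgebras of vector fields connected with the odd bracket.*

In this paper we determine which linear differential operators can be built from an odd symplectic structure, with or without a volume form, and from an odd contact structure.

The invariant operations of odd symplectic geometry, on which the Batalin–Vilkovisky (BV) formalism [1] rests, were discovered one at a time. We recall three of them.

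The first is the operator $\Delta$ on functions. It is the divergence of the Hamiltonian vector field, so it requires a volume form [2].

The second is Khudaverdian's divergence-like operator [3]. It needs no volume form, but it is defined only on special odd vector fields supplied with a projector. In [3] it served to construct an odd semidensity on surfaces of codimension $(1.1)$.

The third appeared when this semidensity was explained. The operator $\Delta$ acts on semidensities with no volume form at all [4]. Ševera later derived it from the de Rham complex [5].

It is natural to ask whether anything else exists. This is the odd symplectic case of Veblen's problem on invariant operators. In algebraic terms one asks for all morphisms between generalized Verma modules over a Lie superalgebra of vector fields. Rudakov solved this problem for general, volume preserving and Hamiltonian vector fields on ordinary space [6]. Bernstein and Leites treated general vector fields on a superspace [7], and Shmelev treated the even symplectic case [8]. For exceptional algebras of Kac's list [9] see [10, 11].

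Six series in this list are connected with the odd bracket:
$$HO,\quad SHO,\quad SHO^\sim,\quad KO,\quad SKO,\quad SKO^\sim .$$
Their linear parts are periplectic superalgebras, whose representations are not completely reducible. Singular vectors were computed in special cases by Kochetkov and by Grozman, Leites and Shchepochkina (see the survey [12]). An irreducibility criterion for a modular analogue of $HO$ is given in [13]. To our knowledge, no classification of the operators for general $n$ has been published.

We give this classification for all $n\ge3$. Let $P^j$ be the space of $j$-forms modulo those annihilated by multiplication by the symplectic form, and let $P_j$ be its dual. Without a volume form, the only invariant operators of positive order between irreducible tensor fields are
$$d\colon P^j\to P^{j+1},\qquad \delta\colon P_{j+1}\otimes{\rm Ber}\to P_j\otimes{\rm Ber},\qquad \Delta\colon {\rm Ber}^{1/2}\to{\rm Ber}^{1/2}. \tag{1.1}$$
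Thus the BV operator is the only invariant operator of order greater than one. With a volume form there are exactly six operators of higher order, and all are compositions of $d$ and $\delta$. The operators (1.1) are known. What is new is that the lists are complete.

In Section 2 we fix notation and state the theorems. In Section 3 we show that one cubic element of the enveloping algebra must vanish on the source and on the target of any invariant operator. This leaves only the types $P^j$ and $P_j$. In Section 4 we express symbols through odd brackets, and in Section 5 we solve the invariance equation. In Section 6 we pass to the odd contact structure.

## Section 2. Tensor fields on an odd symplectic superspace.

Let $E^{n.n}$ have Darboux coordinates $x^1,\dots,x^n,\theta_1,\dots,\theta_n$. Everywhere $n\ge3$. The scalars are complex, and coefficients from an auxiliary Grassmann algebra are allowed. Modules which differ by a change of parity are identified. Put
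$$\Delta=\sum_i\frac{\partial^2}{\partial x^i\partial\theta_i},\qquad (f,g)=\Delta(fg)-(\Delta f)g-(-1)^{p(f)}f\Delta g. \tag{2.1}$$
This is the Buttin bracket multiplied by $(-1)^{p(f)}$. It is odd and supersymmetric. The Hamiltonian field $D_f=(f,\cdot)$ preserves the coordinate volume form if and only if $\Delta f=0$.

Let $S^j$ be the space of homogeneous polynomials of degree $j$. Put $W=S^1$, and let $U\subset W$ be the span of the $x^i$. The fields $D_h$, $h\in S^2$, form the periplectic superalgebra $\mathfrak{pe}(n)$. It is spanned by
$$E_{ij}=x^i\partial_{x^j}-\theta_j\partial_{\theta_i},\qquad \xi_{ij}=x^i\partial_{\theta_j}+x^j\partial_{\theta_i},\qquad \eta_{ij}=\theta_j\partial_{x^i}-\theta_i\partial_{x^j}. \tag{2.2}$$
Its volume preserving subalgebra $\mathfrak{spe}(n)$ has the same odd part, and its even part is $\mathfrak{sl}(n)$.

Let $L$ be a finite-dimensional $\mathfrak{pe}(n)$-module, and let $F(h)$ be the action of $D_h$ on it. A *tensor field of type $L$* is an $L$-valued function with the Lie derivative ${\cal L}_f=D_f+F(f^{(2)})$. Here $f$ is even and $f^{(2)}$ is the quadratic term of its Taylor expansion. If $k,m$ are even linear functions and $F_k=F(k^2/2)$, then
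$${\cal L}_{e^k}(e^mv)=e^{k+m}\,[(k,m)+F_k]\,v,\qquad v\in L. \tag{2.3}$$
On $W$ we have $F_ky=(k,y)k$. On the type ${\rm Ber}^\lambda$ of densities of weight $\lambda$ we have $F_k=\lambda(k,k)$.

A linear differential operator $\phi$ from fields of type $L'$ to fields of type $L$ is *invariant* if it commutes with all ${\cal L}_f$. In the geometry with a volume form, $L'$ and $L$ are $\mathfrak{spe}(n)$-modules, and only $f$ with $\Delta f=0$ are taken.

An invariant operator commutes with translations, so $\phi(e^mv)=e^m\sigma(m)v$ with a polynomial *symbol* $\sigma$. Changing the parity of $L$ if necessary, we may regard $\phi$ as even. Then (2.3) gives
$$\sigma(m+k)\,[(k,m)+F_k]=[(k,m)+F_k]\,\sigma(m). \tag{2.4}$$
The homogeneous components of $\phi$ are invariant separately, so we always assume $\sigma$ homogeneous. Integration by parts gives the invariant *adjoint* operator from $L^*\otimes{\rm Ber}$ to $L'^*\otimes{\rm Ber}$.

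Put
$$P_j=\Delta S^{j+2}\subset S^j,\qquad P^j=(P_j)^*.$$
By the Poincaré lemma, ${\rm Ker}\,\Delta={\rm Im}\,\Delta\oplus{\bf C}\,\theta_1\cdots\theta_n$.

We call an even linear function $k$ *null* if $(k,k)=0$ and its numerical part is not zero. For such $k$ there is an odd linear function $u$ with $(k,u)=1$, and $\Delta(uk^{j+1})=(j+1)k^j$. Hence $k^j\in P_j$. In the geometry with a volume form, (2.4) therefore holds for all null $k$.

The bracket identifies the dual of $S^j$ with the space $\Lambda^jW$ of $j$-forms. The transpose of $\Delta$ is multiplication by the symplectic form $\Omega$. So $P^j$ is the quotient of $\Lambda^jW$ by the kernel of this multiplication. Since $\Omega$ is closed, the exterior differential descends to the operator $d$ of (1.1). We denote its adjoint by $\delta$. Up to a constant, the symbol of $\delta$ is $D_m\colon P_{j+1}\to P_j$.

On semidensities ${\cal L}_f=[\Delta,f]$, and this commutes with $\Delta$ because $\Delta^2=0$ [4]. So all the operators (1.1) are invariant.

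**Example 1.** Fields of type $P^0=P_0$ are functions. Fields of type $P^1=P_1=W$ are 1-forms, which $\Omega$ identifies with vector fields. If a volume form is given, then $\delta$ on vector fields is the divergence, and $\delta d$ on functions is proportional to $\Delta$.

**Theorem 1.** *In the geometry with the coordinate volume form, the invariant operators of positive order between irreducible types are, up to constant factors, exactly the following:*

| order | operators |
|---|---|
| 1 | $d\colon P^j\to P^{j+1}$ and $\delta\colon P_{j+1}\to P_j$, $\ j\ge0$ |
| 2 | $\Delta\colon P^0\to P^0$, $\quad d\delta\colon W\to W$, $\quad d\delta\colon P_2\to P^2$ |
| 3 | $d\Delta\colon P^0\to W$, $\quad \Delta\delta\colon W\to P^0$ |
| 4 | $d\Delta\delta\colon W\to W$ |

**Theorem 2.** *In the geometry without a volume form, the invariant operators of positive order between irreducible types are, up to constant factors, exactly the operators* (1.1).

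Before the proofs we describe the irreducible modules. Let $L^{\rm top}$ be the space of vectors in $L$ annihilated by all $\eta_{ij}$.

**Lemma 1.** *a) If $L$ is a finite-dimensional irreducible module over $\mathfrak{spe}(n)$ or $\mathfrak{pe}(n)$, then $L^{\rm top}$ is irreducible over the even part and determines $L$.*

*b) The modules $P_j$ and $P^j$ are irreducible over $\mathfrak{spe}(n)$. Their tops are exactly the $\mathfrak{sl}(n)$-modules $\Lambda^tU^*$, $S^tU$, $S^tU^*$. The only coincidences are $P_0=P^0$ and $P_1=P^1$.*

Statement a) is the usual argument with induced modules. Take an irreducible module $N$ of the even part, let the $\eta_{ij}$ act on it by zero, and induce. The resulting module is graded by the number of $\xi$'s. Its quotient by the largest graded submodule not meeting $N$ has top $N$. Every non-zero submodule meets the top, so this quotient is irreducible. The graded composition factors of induced modules are all of this kind, and every irreducible $L$ is a quotient of an induced module. This proves a).

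For b), the part of $P_j$ of degree $t$ in $\theta$ is non-zero exactly for $0\le t\le\min(j,n-1)$. It is an irreducible $\mathfrak{sl}(n)$-module with highest vector $(x^1)^{j-t}\theta_{n-t+1}\cdots\theta_n$. This vector is not annihilated by $\xi_{nn}$ if $t>0$. It is not annihilated by $\eta_{12}$ if $t<\min(j,n-1)$. Hence $P_j$ is irreducible, and its top is the last of these parts. The top is $\Lambda^jU^*$ for $j\le n-1$ and $S^{j-n+2}U$ for $j\ge n-1$. The top of $P^j$ is dual to the part $t=0$, so it is $S^jU^*$. Lemma 1 is proved.

By a), an irreducible $\mathfrak{pe}(n)$-module stays irreducible over $\mathfrak{spe}(n)$. Two such modules with the same restriction differ by a factor ${\rm Ber}^\lambda$.

## Section 3. The types which admit an invariant operator.

In this section we work with the volume form. Products of vector fields with large opposite momenta are a familiar tool in the theory of modules over vector fields on a torus (compare [14]). In our case three factors are needed.

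**Lemma 2.** *If there is a non-zero invariant operator of positive order between irreducible types $L'$ and $L$, then both are among the modules $P_j$, $P^j$.*

*Step 1. The element $\Xi=\xi_{11}\xi_{12}\xi_{22}$ acts by zero on $L'$ and on $L$.*

Let $k,l$ be a basis of the span of $x^1,x^2$. Let $s$ be an even linear function with $(s,s)=(s,k+l)=0$. For large $t$ the functions
$$k_1=tk,\qquad k_2=tl,\qquad k_3=s-t(k+l)$$
are null. Applying (2.4) three times we get
$$\sigma(m+s)\,\Pi=\Pi\,\sigma(m),$$
where
$$\Pi=[(k_3,m+k_1+k_2)+F_{k_3}]\,[(k_2,m+k_1)+F_{k_2}]\,[(k_1,m)+F_{k_1}].$$
The bracket vanishes on $U$, so the scalar terms have degree at most one in $t$. The coefficient of $t^6$ in $\Pi$ is therefore $F_{k+l}F_lF_k$. The $\xi_{ij}$ anticommute, so this is a non-zero multiple of $\Xi$. Hence
$$\sigma(m+s)\,\Xi=\Xi\,\sigma(m)=\sigma(m)\,\Xi, \tag{3.1}$$
where the second equality is the case $s=0$.

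We may take $k+l=x^1$ or $k+l=x^2$. Then $s$ can be an arbitrary multiple of any one coordinate. So $\sigma(m)\Xi$ does not depend on $m$, and it vanishes because $\sigma(0)=0$. By (3.1), $\Xi\sigma(m)=0$ too.

The common kernel of all $\sigma(m)$ is a proper submodule of $L'$, so it is zero. The span of their images is a non-zero submodule of $L$, so it is $L$. This completes Step 1.

*Step 2. An irreducible module annihilated by $\Xi$ is one of $P_j$, $P^j$.*

We use the relations
$$[\eta_{ij},\xi_{kl}]=\delta_{jk}E_{li}+\delta_{jl}E_{ki}-\delta_{ik}E_{lj}-\delta_{il}E_{kj}.$$
The elements $E_{13},E_{23}$ commute with each other and with $\xi_{11},\xi_{12},\xi_{22},\eta_{13},\eta_{23}$. For $v$ in the top we find successively
$$\eta_{13}\Xi v=(-2E_{13}\xi_{12}\xi_{22}+E_{23}\xi_{11}\xi_{22})v,$$
$$\eta_{23}\eta_{13}\Xi v=2(\xi_{22}E_{13}^2-2\xi_{12}E_{13}E_{23}+\xi_{11}E_{23}^2)v,$$
$$\eta_{12}\eta_{23}\eta_{13}\Xi v=4Gv,\qquad G=E_{21}E_{13}^2-(E_{11}-E_{22})E_{13}E_{23}-E_{12}E_{23}^2. \tag{3.2}$$
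So $G$ annihilates the top.

Let $v$ be an $\mathfrak{sl}(3)$-highest vector in the top for the ordering $3,1,2$ of the indices:
$$E_{31}v=E_{12}v=E_{32}v=0,\qquad (E_{33}-E_{11})v=\alpha_1v,\qquad (E_{11}-E_{22})v=\alpha_2v.$$
Then
$$Gv=E_{13}^2E_{21}v-\alpha_2E_{13}E_{23}v,\qquad E_{31}^2Gv=2\alpha_1(\alpha_1+\alpha_2+1)E_{21}v.$$
If $\alpha_2>0$, then $E_{21}v\ne0$. So $\alpha_1\alpha_2=0$ for every $\mathfrak{sl}(3)$-constituent of the top.

Suppose that the highest weight of the top has three distinct entries. Then a suitable extremal vector has $\alpha_1\alpha_2\neq0$, which is impossible. Suppose that it has two distinct entries, which differ by $t\ge2$ and each occur at least twice. Then the top contains the $\mathfrak{sl}(4)$-module $(t,t,0,0)$, and hence the $\mathfrak{sl}(3)$-module $(t,1,0)$. This is also impossible.

The remaining highest weights are those of $\Lambda^tU^*$, $S^tU$ and $S^tU^*$, and we apply Lemma 1. Lemma 2 is proved.

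## Section 4. Symbols as polynomials in brackets.

We often use the following remark.

**(I)** *Three linear functions $y_1,y_2,y_3$ of given parities can be chosen with linearly independent numerical parts and with arbitrary prescribed brackets. A fourth linear function can then be given arbitrary brackets with these three.*

The bracket of an odd linear function with itself is always zero, and we do not count it. To see (I), let $z_s$ be $x^s$ or $\theta_s$ according to the parity of $y_s$, and let $z_s^*$ be the conjugate coordinate. Put
$$y_s=z_s+\sum_{t\le s}z_t^*c_{ts}, \tag{4.1}$$
with $c_{ss}=0$ if $y_s$ is odd. Then $(y_t,y_s)$ is a non-zero numerical multiple of $c_{ts}$. The second assertion follows from the non-degeneracy of the bracket.

The next lemma is a special case of the invariant theory of periplectic superalgebras, due to Sergeev [15]. We include a short proof.

**Lemma 3.** *Let $g(y_1,y_2,y_3)$ be an $\mathfrak{spe}(n)$-invariant polynomial in three linear functions of given parities, with $y_1$ even. Then $g$ is a polynomial in the brackets $(y_s,y_t)$, unless $n=3$ and all $y_s$ are even. In that case $g$ may also contain the terms*
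$${\det}^c\prod_{s\le t}(y_s,y_t),\qquad c\in{\bf Z},\ c\ne0, \tag{4.2}$$
*where $\det$ is the determinant of the coefficients of the $x^i$ in the $y_s$.*

Let $\Gamma$ send a triple to its brackets. Formula (4.1) is a polynomial section of $\Gamma$, so $\Gamma$ is a submersion along this section. Take a numerical point of the section, and let $Z\subset W$ be the span of the corresponding triple.

A tangent vector at this point is a linear map $\psi\colon Z\to W$. It is tangent to the fibre of $\Gamma$ if and only if the bilinear form $(\psi y,y')$ has on $Z\times Z$ the symmetry which defines $\mathfrak{pe}(n)$. Such a form on $Z\times W$ extends to a form on $W\times W$ with the same symmetry. So $\mathfrak{pe}(n)$ spans the tangent space of the fibre.

The same is true of $\mathfrak{spe}(n)$ if $Z^\perp$ contains elements $y,y'$ with $(y,y')\ne0$. Indeed, $D_{yy'}$ then annihilates $Z$ and does not lie in $\mathfrak{spe}(n)$. For $n\ge4$ take $x^4$ and $\theta_4$. For $n=3$ and some $y_s$ odd, choose the point so that $(y_1,y_s)=1$. Then $Z$ is not isotropic. Since $\dim Z=\dim Z^\perp$, neither is $Z^\perp$.

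In these cases $g$ is constant along the fibres near the chosen point. So it coincides with its restriction to the section composed with $\Gamma$, near this point and hence everywhere.

Now let $n=3$ and $y_s=p_s\cdot x+\theta\cdot\mu_s$ with $p_s$ even and $\mu_s$ odd. Then $(y_s,y_t)=p_s\cdot\mu_t+p_t\cdot\mu_s$. Where $\det\ne0$, the fields $\eta_{ij}$ shift the skew part of the matrix $p_s\cdot\mu_t$ arbitrarily. Together with $\mathfrak{sl}(3)$-invariance this gives $g=\sum_c\det^cg_c$, where the $g_c$ are polynomials in the brackets.

The fields $\xi_{ij}$ add to $p_s$ a symmetric matrix applied to $\mu_s$. At fixed $p$, their values on $\log\det$ span the six brackets. So for $c\neq0$ the polynomial $g_c$ is annihilated by every bracket, and it is a multiple of their product. Lemma 3 is proved.

We regard $\sigma(m)$ as a bilinear form on $L'\times L^*$, where each factor is some $P^j$ or $P_j$. We replace each factor by one variable.

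A linear functional on $P^j$ lifts to $\Lambda^jW$. So it is a polynomial of degree $j$ in an *odd* linear function $u$.

A linear functional on $P_j$ lifts to $S^{j+2}$ by means of $\Delta$. So it gives a polynomial of degree $j+2$ in an *even* linear function $l$. Since $\Delta l^{j+2}$ is a non-zero multiple of $(l,l)\,l^j$, this polynomial is annihilated by $(l,l)$.

Apply Lemma 3 to the lifted symbol. By (I) the brackets are free variables, so the result contains the factor $(l,l)$ for each variable $l$. We remove these factors. What remains has degree $j$ in $l$, does not contain $(l,l)$, and for null $l$ gives the value of $\sigma$ on $l^j\in P_j$. We denote it again by $\sigma$, and from now on we take the variables $l$ to be null.

Put $q=(m,m)$ and $a=(k,m)$. Let $\partial_k$ be the derivative with respect to $m$ in the direction $k$. The part of (2.4) which is cubic in $k$ reads
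$$R(k):=a\,\partial_k^2\sigma+2\,{\cal D}\,\partial_k\sigma=0\qquad\text{for null }k. \tag{4.3}$$
Here ${\cal D}$ is the odd operator induced by the action of $F_k$ on $L'$. If $\varepsilon$ is an odd constant and $y$ is the variable of $L'$, then $\varepsilon{\cal D}$ is the derivative with respect to $y$ in the direction $\varepsilon(k,y)k$. Equation (4.3) has this form for either parity of $\sigma$.

**Example 2.** Let $\sigma=q$, which is the symbol of $2\Delta$. Let it act on densities of weight $\lambda$, and do not assume $k$ null. Then ${\cal D}$ is multiplication by $\lambda(k,k)$, and
$$R(k)=2a\,(k,k)+4\lambda(k,k)\,a=(4\lambda-2)(k,k)\,a.$$
So without a volume form $\Delta$ is invariant only on semidensities.

## Section 5. Proofs of Theorems 1 and 2.

By Lemma 2 it is enough to consider three cases and the cases adjoint to them.

**Case A: from $P^j$ to $P^i$, with $i,j\ge0$.** The variable of the source is an odd $u$. The variable of the dual of the target is an even $l$. So $\sigma$ is a polynomial in
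$$q,\qquad A=(m,l),\qquad X=(m,u),\qquad Y=(l,u),$$
where $q,A$ are odd and $X,Y$ are even. Put $b=(k,l)$ and $\kappa=(k,u)$. For null $k$,
$$\partial_k=\kappa\,\partial_X+2a\,\partial_q+b\,\partial_A,\qquad {\cal D}=-\kappa\,(a\,\partial_X+b\,\partial_Y).$$
Since $a^2=b^2=0$, equation (4.3) becomes
$$\big(-\kappa^2a\,\partial_X^2-2\kappa^2b\,\partial_X\partial_Y+4\kappa ab\,\partial_Y\partial_q\big)\sigma=0.$$
By (I), applied to $m,l,k$ and then to $u$, the seven brackets occurring here are independent. Hence
$$\partial_X^2\sigma=\partial_X\partial_Y\sigma=\partial_Y\partial_q\sigma=0.$$
The solutions are spanned by the monomials
$$Y^j,\quad AY^j,\quad q,\quad qA,\quad X,\quad qX,\quad AX,\quad qAX. \tag{5.1}$$
No two of them have the same degrees in $(m,u,l)$, and by (I) they are non-zero. Up to constants they are the symbols of
$${\rm id},\quad d,\quad \Delta,\quad d\Delta,\quad \delta,\quad \Delta\delta,\quad d\delta,\quad d\Delta\delta.$$

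**Case B: from $P^j$ to $P_i$, with $i\ge2$.** Now the dual of the target has an odd variable $\tilde u$. So $\sigma$ is a polynomial in $q$, $X$, $\tilde X=(m,\tilde u)$ and the odd bracket $Z=(\tilde u,u)$. With $\tilde\kappa=(k,\tilde u)$ we have
$$\partial_k=\kappa\,\partial_X+\tilde\kappa\,\partial_{\tilde X}+2a\,\partial_q,\qquad {\cal D}=\kappa\,(-a\,\partial_X+\tilde\kappa\,\partial_Z).$$
Equation (4.3) becomes
$$\big(a\tilde\kappa^2\partial_{\tilde X}^2-a\kappa^2\partial_X^2+2\kappa\tilde\kappa\,\partial_Z\partial_k\big)\sigma=0.$$
The brackets are independent by (I), applied to $m,k,u$ and then to $\tilde u$. The coefficients of $a\tilde\kappa^2$ and $\kappa\tilde\kappa^2$ give $\partial_{\tilde X}^2\sigma=\partial_Z\partial_{\tilde X}\sigma=0$. So $\sigma$ has degree at most one in $\tilde u$. But its degree is $i\ge2$, and hence $\sigma=0$.

**Case C: from $P_j$ to $P^i$, with $i,j\ge2$.** Let $l'$ be the variable of the source and $l$ that of the dual of the target. Put
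$$A'=(m,l'),\qquad A=(m,l),\qquad C=(l,l'),\qquad b'=(k,l'),\qquad b=(k,l).$$
All these brackets are odd. The lifted symbol has degree at least four in $l$ and in $l'$, and the term (4.2) has degree $c+4$ in each variable. So Lemma 3 leaves, up to a constant, only the possibilities
$$\sigma=A'AC\qquad\text{or}\qquad\sigma={\det}^c\,qA'AC,\quad c\ge0,$$
where $c>0$ can occur only for $n=3$. The first is the symbol of $d\delta\colon P_2\to P^2$, and it is non-zero by (I). We exclude the second.

In the second case $q\sigma=0$. Differentiating this identity, we get $q\,\partial_k\sigma=-2a\sigma$ and $qa\,\partial_k^2\sigma=0$. Multiplying (4.3) by $q$, we then obtain $a\,{\cal D}\sigma=0$. Here ${\cal D}=b'\partial'_k$, where $\partial_k'$ is the derivative with respect to $l'$.

Take independent odd constants $\mu_1,\dots,\mu_6$ and put
$$m=x^1+\theta_1\mu_1+\theta_2\mu_2,\qquad l'=x^2+\theta_1\mu_3+\theta_3\mu_4,$$
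$$l=x^3+\theta_1\mu_5+\theta_2\mu_6,\qquad k=x^2+x^3.$$
The functions $l',l,k$ are null, and
$$q=2\mu_1,\quad a=\mu_2,\quad A'=\mu_2+\mu_3,\quad b'=\mu_4,\quad A=\mu_5,\quad b=\mu_6,\quad C=b'+b.$$
Also $\partial_k'A'=a$ and $\partial_k'C=b$. For $n=3$, with the rows ordered $m,l',l$, we have $\det=\partial'_k\det=1$. Therefore
$$a\,{\cal D}\sigma=(1+c)\,ab'qA'Ab\ne0,$$
which is a contradiction.

**The remaining cases.** These have source $P_j$ with $j\ge2$, and target $P_i$ with $i\ge0$. The adjoint operator goes from $P^i$ to $P^j$. By Case A it is a multiple of $d$. So the operator itself is a multiple of $\delta$.

All the operators found are compositions of $d$ and $\delta$, so they are invariant. Theorem 1 is proved.

Now let $\phi$ be invariant in the geometry without a volume form. By Theorem 1 and Lemma 1, it is a multiple of an operator from the table, acting between types twisted by ${\rm Ber}^{\lambda'}$ and ${\rm Ber}^{\lambda}$. Its symbol is already $\mathfrak{pe}(n)$-equivariant for the untwisted types, so $\lambda'=\lambda$.

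Suppose that $\phi$ is one of $d$, $d\delta$, $d\Delta$, $d\Delta\delta$. Its image is invariant, contains all constant fields $v$, and is annihilated by $d$. Hence $d({\cal L}_{e^k}v)=0$ for all $k$, null or not. The untwisted Lie derivative commutes with $d$, so this equation reduces to
$$\lambda\,(k,k)\,d(e^kv)=0.$$
Thus $\lambda=0$.

Passing to adjoints, we get $\lambda=1$ for $\delta$, $d\delta$, $\Delta\delta$ and $d\Delta\delta$. This excludes both operators $d\delta$ and the operator $d\Delta\delta$.

If $d\Delta$ were invariant for $\lambda=0$, then $d\,[{\cal L}_f,\Delta]=0$ for all $f$. The differential operator $[{\cal L}_f,\Delta]$ would take only constant values, so it would be zero. This contradicts Example 2. So $d\Delta$ is excluded, and so is its adjoint $\Delta\delta$.

Finally, $\Delta$ requires $\lambda=\frac12$ by Example 2. Theorem 2 is proved.

## Section 6. Odd contact superspace.

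Add to the coordinates $z=(x,\theta)$ an odd coordinate $\tau$ of degree two. Let ${\cal E}$ be the Euler field in $z$. The contact vector fields
$$K_f=D_f+(2f-{\cal E}f)\,\partial_\tau-(\partial_\tau f)\,{\cal E},\qquad f=f(z,\tau)\ \text{even},$$
form the superalgebra $KO$. For a number $\gamma$, the equation
$$\Delta f+(\gamma-{\cal E})\,\partial_\tau f=0$$
defines the subalgebra $SKO_\gamma$. In the notation of [9], $\gamma=n\beta$.

A type is now a pair $(L,w)$, where $L$ is a $\mathfrak{pe}(n)$-module and $w$ is a number. The Lie derivative is
$${\cal L}_f=K_f+w\,\partial_\tau f+F(f^{(2)}). \tag{6.1}$$
To obtain $f^{(2)}$, move the given point to the origin by a translation of the Heisenberg group, and take the term of $f$ which is quadratic in $z$. If $f$ and the tensor field do not depend on $\tau$, then (6.1) is the Lie derivative of Section 2.

We have $\Delta f^{(2)}=\Delta f-{\cal E}\partial_\tau f$, since the right side commutes with translations and agrees with $\Delta f$ at the origin. Hence over $SKO_\gamma$
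$$(L\otimes{\rm Ber}^\lambda,w)\cong(L,\,w-2\lambda\gamma). \tag{6.2}$$
The argument of Lemma 1 shows that every irreducible type for $SKO_\gamma$ is of this form. Volume forms have type $({\rm Ber},2)$.

There are three families of $KO$-invariant operators:
$$\begin{aligned}
d&\colon (P^j,-j)\to(P^{j+1},-j-1),\\
\delta&\colon (P_{j+1}\otimes{\rm Ber},\,j+3)\to(P_j\otimes{\rm Ber},\,j+2),\\
\Delta_w=\Delta+(w-2-{\cal E})\partial_\tau&\colon({\rm Ber}^{1/2},w)\to({\rm Ber}^{1/2},w-2),\qquad w\in{\bf C}.
\end{aligned} \tag{6.3}$$

The first is an analogue of Rumin's differential [16]. Let $\alpha$ be the contact form. In the algebra of forms it is an even element and not a zero divisor, while $(d\alpha)^2=0$. Fields of type $(P^j,-j)$ are $j$-forms modulo the ideal of those $\beta$ for which $d\alpha\,\beta=\alpha\beta_1$ with some $\beta_1$. Multiplying this equation by $d\alpha$ gives $d\alpha\,\beta_1=0$. Differentiating it then gives $d\alpha\,d\beta=-\alpha\,d\beta_1$. So the ideal is closed under $d$.

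The second operator is adjoint to the first.

For the third, add a Darboux pair $(s,\vartheta)$ to $E^{n.n}$, and consider the semidensities $e^{ws}g(e^{-s}z,e^{-2s}\vartheta)$. Hamiltonians of the same form with $w=2$ act on $g$ by (6.1) for the type $({\rm Ber}^{1/2},w)$. The BV operator acts on $g$ as $\Delta_w$.

We write $\Delta$ for $\Delta_w$ when the weight is clear.

**Theorem 3.** *Up to constant factors, the following are all the homogeneous invariant operators of positive order between irreducible types.*

*a) For $KO$: the operators* (6.3).

*b) For $SKO_\gamma$: the operators* (6.3), *with types identified by* (6.2), *and the following compositions:*

| operator | source | values of $\gamma$ |
|---|---|---|
| $d\Delta$ | $(P^0,2)$ | all |
| $\Delta\delta$ | $(W,3-2\gamma)$ | all |
| $d\Delta\delta$ | $(W,3)$ | $\gamma=0$ |
| $d\delta$ | $(W,1)$ | $\gamma=1$ |
| $d\delta$ | $(P_2,0)$ | $\gamma=2$ |

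The compositions exist because the weights match. We prove that there is nothing else.

Let $\phi$ be invariant and homogeneous of degree $r>0$, where $\partial_\tau$ has degree two. It commutes with $\partial_\tau$, so it preserves the fields which do not depend on $\tau$. Its restriction to them is invariant in the sense of Theorem 2 for $KO$, and of Theorem 1 for $SKO_\gamma$. Put
$$\sigma(m)v=\phi(e^mv)\big|_0,\qquad \sigma_1(m)v=\phi(\tau e^mv)\big|_0 .$$
These polynomials have degrees $r$ and $r-2$. They determine $\phi$, by translation invariance. The first is the symbol of the restriction.

Let $k$ be any even linear function and $\varepsilon$ an odd constant. Take $f=\tau\varepsilon k+h$, where $h=0$ for $KO$. For $SKO_\gamma$, take a cubic polynomial $h(z)$ with $\Delta h=(1-\gamma)\varepsilon k$. Since $f$ has degree three, the operator ${\cal L}_f$ has all its coefficients zero at the origin. Hence $\phi({\cal L}_f(e^mv))|_0=0$.

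In ${\cal L}_{\tau\varepsilon k}(e^mv)$, the only term containing $\tau$ is $\tau\varepsilon(k,m)e^mv$. The only term containing $w$ is $w\,\varepsilon k\,e^mv$. So we obtain
$$\pm a\,\sigma_1+w\,\partial_k\sigma+M_k\sigma+N=0. \tag{6.4}$$
Here $M_k$ is a linear operation which does not depend on $w$ or $\gamma$. The term $N$ is the contribution of $h$, and it is linear in $\sigma$.

If $\sigma=0$, then $a\sigma_1=0$ for all $k$. Taking $k=\theta_1\varepsilon$, we see that $\sigma_1$ is annihilated by an even coordinate of $m$, so $\sigma_1=0$. Thus $\phi$ is determined by its restriction, which belongs to the list of Theorem 2 or Theorem 1. Equivariance of $\sigma$ shows that the weight of the target is $w-r$.

It remains to find the possible $w$ and $\gamma$ for each $\sigma$. The operator $\Delta$ exists for all $w$. The cases of $\delta$ and $\Delta\delta$ are adjoint to those of $d$ and $d\Delta$.

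For $KO$ only $d$ is left. Then $\sigma_1=N=0$, and (6.4) determines $w$. This proves a).

For $SKO_\gamma$ we use (6.2) to keep the modules $P^j$, $P_j$ untwisted. The contribution of a cubic polynomial $h$ is linear in $h$. For $h=k^3/6$ it equals $R(k)/2$, where $R(k)$ is the expression (4.3) with arbitrary $k$.

For non-null $k$ the only new rules of computation are
$$\partial_ka=(k,k),\qquad {\cal D}\kappa=-\kappa\,(k,k),\qquad {\cal D}b'=b'\,(k,k).$$
They give $R(k)=(k,k)\rho(k)$ with $\rho$ linear in $k$. Since $\Delta(k^3/6)=(k,k)k/2$, it follows that $N=\pm(\gamma-1)\rho$. Modulo $a$ the result is as follows.

| operator | $\sigma$ | $\partial_k\sigma$ | $\rho$ |
|---|---|---|---|
| $d$ | $AY^j$ | $bY^j$ | $0$ |
| $d\Delta$ | $qA$ | $qb$ | $0$ |
| $d\delta$ on $W$ | $AX$ | $bX+A\kappa$ | $-2A\kappa$ |
| $d\Delta\delta$ | $qAX$ | $qbX+qA\kappa$ | $-2qA\kappa$ |
| $d\delta$ on $P_2$ | $A'AC$ | $b'AC+A'bC$ | $-2b'AC$ |

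For each row we already know one solution of (6.4), say with parameters $(w_0,\gamma_0)$. Subtracting it from any other solution with the same $\sigma$, we get
$$(w-w_0)\,\partial_k\sigma\pm(\gamma-\gamma_0)\,\rho\equiv0\pmod a .$$
By (I), with $k$ as the fourth function, the monomials in each row are independent at $a=0$. In the first two rows this gives $w=w_0$. In the last three it gives $w=w_0$ and $\gamma=\gamma_0$. Theorem 3 is proved.

## Section 7. Discussions.

**Arbitrary tensor fields.** Let an invariant operator of order $r$ act between types which are not irreducible. Choose composition series in both. Take the first term of the source on which the symbol is non-zero, and the first term of the target which contains its image. We obtain a non-zero invariant operator of the same order between irreducible subquotients.

Hence, for all tensor fields, the order of an invariant operator is at most two without a volume form, and at most four with the coordinate volume form. In the first case every homogeneous operator of order two induces the BV operator on a pair of subquotients.

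Theorem 2 also shows why the operator of [3] had to be restricted to special fields: without a volume form there is no invariant linear operator from all vector fields to functions. It shows as well that the BV master equation is the only invariant linear equation on a density of any weight, apart from the constancy of a function and the trivial equations.

**Simple superalgebras and Verma modules.** The simple superalgebras $SHO(n,n)$ and $SKO(n,n+1;\beta)$ are the derived algebras of those considered above. The answers for them are the same. Indeed, the proof of Theorem 1 uses only Hamiltonians from ${\rm Im}\,\Delta$. The proof of Theorem 3 uses in addition the linear part of the algebra and one element $\tau\varepsilon k+h$ for each $k$. The derived algebra contains such elements because $\mathfrak{spe}(n)\,W=W$.

The superalgebras $SHO^\sim$ and $SKO^\sim$ preserve certain non-constant volume forms. Their associated graded algebras are the volume preserving algebras considered above, with $\gamma=n+2$ in the contact case [9]. The leading part of an invariant operator is invariant under the graded algebra, so it is in our list. Every operator in the list is defined for an arbitrary volume form. Subtracting it and repeating, we get the same classification for these two series.

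The continuous dual of the space of formal tensor fields of type $L$ is the generalized Verma module induced from $L^*$. Invariant operators are dual to morphisms of these modules. For irreducible $L$, a reducible Verma module contains singular vectors of positive degree. An irreducible submodule among them, under the linear part of the algebra, gives an operator with source $L$. Conversely, an operator of positive order annihilates the constant fields, so its kernel is a non-zero proper submodule.

Thus, for the six series with their standard filtrations and $n\ge3$, the degenerate Verma modules are exactly those dual to the sources in Theorems 1–3, and these theorems give all morphisms of positive degree.

**What is not covered.** The hypothesis $n\ge3$ is used in Step 2 of Lemma 2 and in remark (I), and we make no claim for $n\le2$. Nor do we treat non-linear operators, or fields with infinite-dimensional fibres such as pseudoforms.
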